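\documentclass{article}

\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\prob}{\stackrel{p}{\longrightarrow}}
\newcommand{\dist}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exs}{Examples}

\begin{document}

\title{\bf A Short Justification of Weird and Wild Resampling\\ for Competing Risks Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Dobler, Beyersmann and Pauly
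that the data-dependent multiplier bootstrap is asymptotically correct for the
Aalen-Johansen estimator. Given the data, the resampled process is a linear image
of a bivariate random walk. We cut the time axis into blocks and run through all
blocks simultaneously. A single application of Doob's inequality then reduces the
theorem to the Lindeberg-Feller theorem in finite dimensions. No tightness
criterion, functional central limit theorem or moment of order above two is used.
In particular, the fourth moment condition of the original theorem is superfluous.
\end{abstract}

\section{Introduction}

Confidence bands for a cumulative incidence function (CIF) require the
distribution of the whole Aalen-Johansen estimator (AJE). Its Gaussian limit has
an unknown covariance and dependent increments, so critical values are usually
found by resampling. \citet{lin97} attached standard normal multipliers to the
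observed events, and \citet{beyersmann13} justified the wild bootstrap with more
general i.i.d.\ multipliers. The weird bootstrap of \citet[Section~IV.1.4]{abgk93}
uses binomial variables whose parameters depend on the numbers at risk.
\citet{dbp17} united these schemes in the \emph{data-dependent multiplier
bootstrap} (DDMB). Their main result, Theorem~1, says that the DDMB reproduces the
limit process of the AJE. All our references to that article are to its arXiv
version.

The original proof combines a conditional central limit theorem for the marginals
with a tightness argument. The latter follows \citet{dobler14}. It expands mixed
fourth moments of increments into five kinds of sums, bounds these by increments
of a random monotone function, and then applies a modification of Theorem~13.5 of
\citet{billingsley99}.

A second route goes back to \citet{bluhmki19}, who observed that the wild
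bootstrap version of the Nelson-Aalen estimator is a martingale given the data;
see \citet{bluhmki18} for the passage to the AJE and \citet{dobler19} for
regression models. Here the convergence of paths is supplied by the functional
central limit theorem of \citet{rebolledo80}. Tightness is thereby moved into the
proof of a substantial theorem; cf.\ the survey of \citet{whitt07}. Moreover,
\citet{dietrich25} showed that the usual counting process version of that theorem
does not apply to wild bootstrap martingales in general, and they developed a
suitable variant.

The purpose of the present paper is to prove the DDMB theorem without either of
these tools. Their place is taken by one elementary inequality. For a random walk
with independent centered steps, and any partition of the time axis into blocks of
equal length,
\begin{equation}\label{eq:idea}
 P(\text{largest displacement within a block}>\varepsilon)
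 \le \varepsilon^{-1}\,\E[\text{largest increment over a whole block}].
\end{equation}
This is Doob's inequality for the process whose coordinates are the individual
blocks. The number of blocks does not enter the constant, so there is no union
bound to be compensated by higher moments. The right-hand side involves only
finitely many time points, so the ordinary central limit theorem determines its
limit.

Several ingredients are classical. The splitting of the resampled AJE into two
counting process integrals appears in \citet{lin97} and \citet{dobler14}. Our
Lemma~\ref{lem:limit} is a multivariate form of the invariance principle of
\citet{prokhorov56}, which we prove rather than quote. Approximation on a fixed
grid is the method of \citet{erdos46} and \citet{donsker51}. The idea that the
paths of a martingale are controlled by its marginal distributions is found in
\citet{brown71}, \citet{loynes76} and \citet{aldous89}. What we add is the
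simultaneous treatment of all blocks in~\eqref{eq:idea} and the resulting proof
for the DDMB. We know no reference for this use of Doob's inequality, but claim no
priority for so simple an observation.

Section~\ref{sec:model} fixes the model and lists the two standard facts about the
data that we need. Section~\ref{sec:ddmb} states the theorem, compares its
hypotheses with the original ones and gives examples. A brief discussion follows
in Section~\ref{sec:dis}, and the Appendix contains the proofs.

\section{Model, Notation and Estimators}
\label{sec:model}

Each of $n$ individuals starts in state $0$ and moves, at a time $T$, to one of
the absorbing states $j=1,2$, with cause-specific hazards $\alpha_1,\alpha_2$. Let
$N_{j;i}(t)$ indicate that individual $i$ has been observed to enter state $j$
during $(0,t]$. Thus each $N_{j;i}$ jumps at most once. Put
$N_j=\sum_{i=1}^n N_{j;i}$, let $Y(t)\le n$ be the number at risk just before $t$,
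and let $J=\ind(Y>0)$, with $0/0=0$. We assume the multiplicative intensity model:
$(N_1,N_2)$ is a bivariate counting process with intensity
$(Y\alpha_1,Y\alpha_2)$. This allows for independent right-censoring and
left-truncation. The CIFs and their AJEs are
\[
 F_j(t)=\int_0^t P(T\ge u)\,\alpha_j(u)\dd u,\qquad
 \widehat F_j(t)=\int_0^t \widehat S(u-)\frac{J(u)}{Y(u)}\dd N_j(u),
\]
where $\widehat S$ is the Kaplan-Meier estimator. We write $S_j=1-F_j$ and
$\widehat S_j=1-\widehat F_j$.

Fix a compact interval $I\subset[0,\infty)$ with right endpoint $b>0$ such that
$\int_0^b(\alpha_1+\alpha_2)\dd u<\infty$. The Skorohod space on $I$ is denoted by
$\D(I)$, the Euclidean norm by $|\cdot|$, and $\|x\|=\sup_{0\le t\le b}|x(t)|$. The
only further assumption on the data is that, for a deterministic function $y$,
\begin{equation}\label{eq:y}
 \|Y/n-y\|\prob0\qquad\text{and}\qquad \inf_{0\le u\le b}y(u)>0 .
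\end{equation}
Then $\sqrt n(\widehat F_1-F_1)$ converges in distribution to the centered
Gaussian process $U$ whose covariance is, for $s\le t$,
\begin{equation}\label{eq:zeta}
\begin{split}
 \zeta(s,t)={}&\int_0^s\{S_2(u)-F_1(s)\}\{S_2(u)-F_1(t)\}\frac{\alpha_1(u)}{y(u)}\dd u\\
 &+\int_0^s\{F_1(u)-F_1(s)\}\{F_1(u)-F_1(t)\}\frac{\alpha_2(u)}{y(u)}\dd u ;
\end{split}
\end{equation}
see \citet[Theorem~IV.4.2]{abgk93}. This explains the interest in $U$, but is not
used below. We only need the variance formula
\begin{equation}\label{eq:iso}
 \E\Big(\int_0^t k\dd N_j-\int_0^t kY\alpha_j\dd u\Big)^2=\E\int_0^t k^2\,Y\alpha_j\dd u,
 \qquad t\le b,
\end{equation}
for bounded deterministic Borel functions $k$, and the consistency of the AJE
under~\eqref{eq:y},
\begin{equation}\label{eq:cons}
 \|\widehat F_j-F_j\|\prob0,\qquad j=1,2;
\end{equation}
see Proposition~II.4.1 and Theorem~IV.4.1 of the same book.

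\section{Validity of the Data-Dependent Multiplier Bootstrap}
\label{sec:ddmb}

Let $\A_n$ be a $\sigma$-field containing the data. Consider $2n$ weights
$D_{j;i}$, $j=1,2$, $i=1,\dots,n$, with finite conditional moments
$\mu_{j;i}=\E[D_{j;i}\mid\A_n]$ and $\sigma^2_{j;i}=\var(D_{j;i}\mid\A_n)$. Their
dependence on $n$ is suppressed. The DDMB version of the AJE is
\begin{equation}\label{eq:W}
\begin{split}
 \widehat W_n^D(t)=\sqrt n\sum_{i=1}^n\Big(
 &D_{1;i}\int_0^t\frac{\widehat S_2(u)-\widehat F_1(t)}{Y(u)}J(u)\dd N_{1;i}(u)\\
 &+D_{2;i}\int_0^t\frac{\widehat F_1(u)-\widehat F_1(t)}{Y(u)}J(u)\dd N_{2;i}(u)\Big).
\end{split}
\end{equation}

\begin{thm}\label{thm:main}
Assume~\eqref{eq:y}. Let the $2n$ weights be conditionally independent given
$\A_n$, with
\begin{align}
 &\sqrt n\,\max_{j,i}|\mu_{j;i}|\prob0,\label{eq:mean}\\
 &\max_{j,i}|\sigma^2_{j;i}-1|\prob0,\label{eq:var}\\
 &L_n(\varepsilon):=\frac1n\sum_{j,i}
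 \E\big[(D_{j;i}-\mu_{j;i})^2\,\ind\big((D_{j;i}-\mu_{j;i})^2>\varepsilon n\big)\,\big|\,\A_n\big]\prob0
 \label{eq:lind}
\end{align}
for every $\varepsilon>0$. Then, given $\A_n$,
\[
 \widehat W_n^D\dist U\quad\text{on }\D(I)\quad\text{in probability}.
\]
That is, the Prokhorov distance between $\mathcal L(\widehat W_n^D\mid\A_n)$ and
$\mathcal L(U)$ tends to zero in probability.
\end{thm}

\begin{rem}\label{rem:main}
(a) This is Theorem~1 of \citet{dbp17} without their Condition~(3.5), which
requires the conditional fourth moments to be of order at most $n$. They normalize
the Lindeberg condition by the sum of the conditional variances instead of by $n$.
This makes no difference, since $n^{-1}\sum_{j,i}\sigma_{j;i}^2\prob2$
by~\eqref{eq:var}.

(b) Two ranges in the original statement have to be read as we have written them.
First, Condition~\eqref{eq:y} is printed there with $I$ in place of $[0,b]$. It is
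meant on all of $[0,b]$, as in \citet{dobler14}, for otherwise~\eqref{eq:zeta} is
undefined. Second, the sums in the Lindeberg condition are printed with upper limit
$n$, although the proof applies the condition to all $2n$ weights. This is a
misprint. If the condition is imposed on $D_{1;1},\dots,D_{1;n}$ alone, the
conclusion can fail even under the fourth moment condition; see the end of the
Appendix.
\end{rem}

The familiar resampling schemes are covered as follows.

\begin{exs}\label{ex:main}
(a) The wild bootstrap uses independent weights with mean $0$ and variance $1$,
independent of the data. The theorem applies whenever their squares are uniformly
integrable. For i.i.d.\ weights from a fixed distribution, such as $N(0,1)$ or
$Poi(1)-1$, this is no restriction.

(b) In the weird bootstrap, an event observed at time $u$ receives the weight
$B-1$, where $B$ is binomial with parameters $Y(u)$ and $1/Y(u)$. These variables
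are independent given the data. The conclusion of the theorem holds for this
scheme, too.
\end{exs}

\section{Discussion and Outlook}
\label{sec:dis}

We have obtained the validity of the DDMB from a law of large numbers for the data,
the Lindeberg-Feller theorem and inequality~\eqref{eq:idea}. The confidence bands
and tests in Section~4 of \citet{dbp17} rest on this conditional limit theorem.

The proof is short for two reasons. The process~\eqref{eq:W} has conditionally
dependent increments only because of the term $\widehat F_1(t)$, which can be taken
out of the sum. After that, mixed moments never arise. Further, the blocks of the
remaining random walk are independent, so they may be traversed simultaneously.
This is not possible for a general martingale, and it is the feature left unused
when Rebolledo's theorem is applied. The dependence of the weights on the data
causes no extra work, because the data are fixed before any limit theorem is
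applied to the weights.

Lemmas~\ref{lem:fold} and~\ref{lem:limit} hold in every dimension and allow
singular covariance matrices. They are therefore available for other counting
process statistics, provided that each observed event has its own conditionally
independent weight. They do not cover dependent weights such as Efron's.

\section{Appendix}

By a \emph{random walk} we mean a process
\[
 X(t)=\sum_i\xi_i\,\ind(u_i\le t),\qquad 0\le t\le b,
\]
with finitely many independent, centered, square integrable steps $\xi_i\in\R^d$ at
deterministic times $u_i\in(0,b]$. For $m\in\N$ put $t_l=lb/m$, $l=0,\dots,m$, and
for a function $x:[0,b]\to\R^d$ let
\[
 w_m(x)=\max_{1\le l\le m}\ \sup_{t_{l-1}\le t\le t_l}|x(t)-x(t_{l-1})|,\qquad
 \Delta_m(x)=\max_{1\le l\le m}|x(t_l)-x(t_{l-1})| .
\]
The first lemma is the precise form of~\eqref{eq:idea}.

\begin{lemma}\label{lem:fold}
For every random walk $X$, every $m\in\N$ and every $\varepsilon>0$,
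\[
 P(w_m(X)>\varepsilon)\le\varepsilon^{-1}\,\E\Delta_m(X).
\]
In particular, $m=1$ gives $P(\|X\|>\varepsilon)\le\varepsilon^{-1}\E|X(b)|$.
\end{lemma}

\begin{proof}
Give $(\R^d)^m$ the norm $|z|_\infty=\max_l|z_l|$ and put
\[
 Q(s)=\big(X(t_{l-1}+s)-X(t_{l-1})\big)_{l=1,\dots,m},\qquad 0\le s\le\delta:=b/m .
\]
Then $w_m(X)=\sup_s|Q(s)|_\infty$ and $\Delta_m(X)=|Q(\delta)|_\infty$. Each step of
$X$ enters exactly one coordinate of $Q$, at one deterministic time. Hence $Q$ has
independent centered increments, and the claim is Doob's inequality for the
submartingale $|Q|_\infty$. Explicitly, let $\rho$ be the first $s$ with
$|Q(s)|_\infty>\varepsilon$. The conditional Jensen inequality gives
\[
 \varepsilon P(\rho=s)\le\E\big[|Q(s)|_\infty\ind(\rho=s)\big]
 \le\E\big[|Q(\delta)|_\infty\ind(\rho=s)\big],
\]
and we sum over the finitely many possible values $s\le\delta$ of $\rho$.
\end{proof}

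We recall the Lindeberg-Feller theorem \citep[Proposition~2.27]{vaart98}. Let
$(\xi_{n;i})_i$ be, for each $n$, finitely many independent centered random vectors
with $\sum_i\cov\xi_{n;i}\to\Sigma$ and
\begin{equation}\label{eq:LF}
 \sum_i\E\big[|\xi_{n;i}|^2\,\ind(|\xi_{n;i}|>\varepsilon)\big]\to0
 \qquad\text{for all }\varepsilon>0 .
\end{equation}
Then $\sum_i\xi_{n;i}\dist N(0,\Sigma)$. The matrix $\Sigma$ may be singular.

Spaces of c\`adl\`ag paths carry the $\sigma$-field generated by the coordinate
projections, which is the Borel $\sigma$-field of the Skorohod topology. Let
$\mathbb T=\{qb:q\in\Q\cap[0,1]\}$ be the set of all grid points.

\begin{lemma}\label{lem:limit}
Let $V_n$ be random walks whose steps satisfy~\eqref{eq:LF}. Let $V$ be a continuous
centered Gaussian process with independent increments and $V(0)=0$, and suppose that
$\cov V_n(t)\to\cov V(t)$ for all $t\in\mathbb T$. Then $\E f(V_n)\to\E f(V)$ for
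every bounded measurable functional $f$ on the c\`adl\`ag paths that is Lipschitz
with respect to $\|\cdot\|$.
\end{lemma}

\begin{proof}
We may assume that $0\le f\le1$ and that $f$ has Lipschitz constant at most $1$. Fix
$m$. The increments of $V_n$ over the $m$ blocks are independent, and the
Lindeberg-Feller theorem applies to each of them. Hence
\begin{equation}\label{eq:grid}
 (V_n(t_0),\dots,V_n(t_m))\dist(V(t_0),\dots,V(t_m)).
\end{equation}
For $X=V_n$ and for $X=V$, orthogonality of the increments yields
\begin{equation}\label{eq:L2}
 \E[\Delta_m(X)^2]\le\sum_{l=1}^m\E|X(t_l)-X(t_{l-1})|^2=\E|X(b)|^2 ,
\end{equation}
which is bounded in $n$ and $m$. So all these maxima are uniformly integrable, and
\eqref{eq:grid} implies $\E\Delta_m(V_n)\to\E\Delta_m(V)$.

Let $\pi_mx$ be the right-continuous step function that agrees with $x$ at
$t_0,\dots,t_m$ and is constant in between. Then $\|x-\pi_mx\|\le w_m(x)$. Also
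$\E f(\pi_mV_n)\to\E f(\pi_mV)$ by~\eqref{eq:grid}, because $f(\pi_mx)$ is a bounded
continuous function of the grid values. By Lemma~\ref{lem:fold},
\[
 \E|f(V_n)-f(\pi_mV_n)|\le\varepsilon+\varepsilon^{-1}\E\Delta_m(V_n),
\]
and therefore
\[
 \limsup_{n\to\infty}|\E f(V_n)-\E f(V)|
 \le\varepsilon+\varepsilon^{-1}\E\Delta_m(V)+\E[w_m(V)\wedge1].
\]
Since $V$ is continuous, $\Delta_m(V)\le w_m(V)\to0$ as $m\to\infty$. By uniform
integrability, both expectations on the right tend to zero. Finally let
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The random walk.} Define
\[
 \widehat a=(1,-\widehat F_1),\qquad
 \widehat g_1=\frac{nJ}{Y}\binom{\widehat S_2}{1},\qquad
 \widehat g_2=\frac{nJ}{Y}\binom{\widehat F_1}{1},
\]
and define $a,g_1,g_2$ likewise, with $F_1,S_2,1/y$ in place of
$\widehat F_1,\widehat S_2,nJ/Y$. By~\eqref{eq:y} and~\eqref{eq:cons}, the $g_j$ are
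bounded Borel functions and
\begin{equation}\label{eq:unif}
 \|\widehat a-a\|+\|\widehat g_1-g_1\|+\|\widehat g_2-g_2\|\prob0 .
\end{equation}
Definition~\eqref{eq:W} now reads $\widehat W_n^D=\widehat a\,(V_n+R_n)$, where
\[
 V_n(t)=\sum_{j,i}\frac{D_{j;i}-\mu_{j;i}}{\sqrt n}\int_0^t\widehat g_j\dd N_{j;i},\qquad
 R_n(t)=\sum_{j,i}\frac{\mu_{j;i}}{\sqrt n}\int_0^t\widehat g_j\dd N_{j;i}.
\]
As each $N_{j;i}$ jumps at most once, $V_n$ is a random walk in $\R^2$ given $\A_n$.

\emph{Its covariance.} If $k$ is a bounded deterministic Borel function and
$\|\widehat k-k\|\prob0$, then
\begin{equation}\label{eq:lln}
 \frac1n\int_0^t\widehat k\dd N_j\prob\int_0^t k\,y\,\alpha_j\dd u,\qquad t\le b.
\end{equation}
Indeed, $\widehat k$ may be replaced by $k$ because $N_j\le n$. Next,
$n^{-1}\mathrm dN_j$ may be replaced by $(Y/n)\alpha_j\dd u$, with mean squared error
$O(1/n)$ by~\eqref{eq:iso}. Then~\eqref{eq:y} applies. From~\eqref{eq:var},
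\eqref{eq:unif} and~\eqref{eq:lln} we obtain
\begin{equation}\label{eq:cov}
\begin{split}
 \cov(V_n(t)\mid\A_n)
 &=\frac1n\sum_{j,i}\sigma_{j;i}^2\int_0^t\widehat g_j\widehat g_j^{\top}\dd N_{j;i}\\
 &\prob C(t):=\sum_{j}\int_0^t g_jg_j^{\top}y\,\alpha_j\dd u .
\end{split}
\end{equation}
With independent Brownian motions $B_1,B_2$, put
$V(t)=\sum_j\int_0^tg_j\sqrt{y\alpha_j}\dd B_j$. This is a continuous centered
Gaussian process with independent increments and $\cov V(t)=C(t)$. For $s\le t$, the
covariance of $aV$ is $a(s)C(s)a(t)^{\top}=\zeta(s,t)$. Thus $aV$ has the law of $U$.

\emph{Passage to the limit.} It suffices to show that every subsequence has a further
subsequence along which $\mathcal L(\widehat W_n^D\mid\A_n)$ converges weakly to
$\mathcal L(U)$ almost surely. Choose the further subsequence so that the following
countably many convergences hold almost surely: \eqref{eq:mean}, \eqref{eq:unif},
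\eqref{eq:lind} for rational $\varepsilon>0$, and~\eqref{eq:cov} for $t\in\mathbb T$.
By monotonicity, \eqref{eq:lind} then holds for all $\varepsilon>0$. Fix an outcome
outside the exceptional null set and work under the conditional laws.

For large $n$ we have $\|\widehat g_j\|\le K:=1+\|g_1\|+\|g_2\|$, so the sum
in~\eqref{eq:LF} for the steps of $V_n$ is at most $K^2L_n(\varepsilon^2/K^2)\to0$.
Hence Lemma~\ref{lem:limit} applies. If $\varphi$ is bounded and Lipschitz on
$\D(I)$, we may take $f(x)=\varphi((ax)|_I)$ there, because the Skorohod distance is
at most the uniform distance. By the portmanteau theorem, $aV_n\dist U$ on $\D(I)$.
Finally,
\[
 \|\widehat W_n^D-aV_n\|\le\|\widehat a-a\|\,\|V_n\|
 +2K\|\widehat a\|\sqrt n\,\max_{j,i}|\mu_{j;i}|\prob0,
\]
since $\|V_n\|$ is bounded in probability by Lemma~\ref{lem:fold} with $m=1$.
Slutsky's lemma gives $\widehat W_n^D\dist U$.
\end{proof}

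The theorem is now proved. It remains to check the examples and the remark on its
hypotheses.

\begin{proof}[Proof of Examples~\ref{ex:main}]
In (a), Conditions~\eqref{eq:mean} and~\eqref{eq:var} are trivial, and
\[
 L_n(\varepsilon)\le2\max_{j,i}\E[D_{j;i}^2\ind(D_{j;i}^2>\varepsilon n)]\to0 .
\]
In (b), weights with $N_{j;i}(b)=0$ do not enter~\eqref{eq:W}, so we may take them to
be independent standard normal. A weight belonging to an event at time $u\le b$ has
conditional mean $0$, variance $v=1-1/Y(u)$ and fourth moment at most $v+3v^2\le4$.
Thus~\eqref{eq:mean} is trivial, \eqref{eq:var} follows from~\eqref{eq:y}, and
$L_n(\varepsilon)\le8/(\varepsilon n)$.
\end{proof}

\begin{proof}[Counterexample for Remark~\ref{rem:main}(b)]
Take completely observed i.i.d.\ data with $\alpha_1=\alpha_2=1$, so that
\eqref{eq:y} holds with $y(u)=e^{-2u}$. Choose all weights independent of each other
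and of the data. Let $D_{1;i}$ be standard normal, and let $D_{2;i}$ equal
$\pm\sqrt n$ with probability $1/(2n)$ each and $0$ otherwise. All weights have mean
$0$, variance $1$ and fourth moment at most $3n$, and the $D_{1;i}$ satisfy the
Lindeberg condition. Put $\widehat c_j=\widehat a(b)\widehat g_j$ and $c_j=a(b)g_j$.
For $n\ge3$, independence and~\eqref{eq:lln} give
\begin{align*}
 -\log\E\big[e^{\mathrm i\widehat W_n^D(b)}\,\big|\,\A_n\big]
 &=\frac1{2n}\int_0^b\widehat c_1^{\,2}\dd N_1
   -\int_0^b\log\Big(1-\frac{1-\cos\widehat c_2}{n}\Big)\dd N_2\\
 &\prob\int_0^b\big(\tfrac12c_1^2+1-\cos c_2\big)\,y\dd u .
\end{align*}
Since $c_2(u)=\{F_1(u)-F_1(b)\}/y(u)\ne0$ for $u<b$, this limit is strictly smaller
than $\frac12\int_0^b(c_1^2+c_2^2)\,y\dd u=\frac12\zeta(b,b)$. Evaluation at the
endpoint $b$ is continuous on $\D(I)$, so $\widehat W_n^D$ does not converge to $U$.
\end{proof}

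\end{document}
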